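\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Greedy and a Star: A Short Proof of the\\ Ordinal $1.6$-Approximation for Metric Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anshelevich and Sekar showed that a randomized algorithm which sees only the agents' rankings can approximate the maximum weight matching within a factor of $1.6$, provided that the hidden weights obey the triangle inequality. The bulk of their proof is a three-phase charging argument for a truncated greedy matching. We prove the same guarantee for the same algorithm in about a page, with no charging. One explicit vertex cover shows that the truncated greedy matching has half the optimum weight. The output is then worth, in expectation, at least three quarters of this matching plus one quarter of a random star, and a star outweighs every matching. The method also gives the factor $1.6$, with no error term, for any number of agents.
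\end{abstract}

\section{Introduction}
In the \emph{Maximum Weighted Matching} problem, each pair of agents has a weight, and we wish to choose disjoint pairs of the largest total weight. Suppose that the weights are hidden, and that each agent reveals only a ranking of the others. Matching greedily still secures half of the optimum, and for metric weights so does matching at random. The main theorem of Anshelevich and Sekar~\cite[Theorem~3.1]{AS} is that a combination of the two secures five eighths. This paper gives a short, self-contained proof of their theorem.

\subsubsection*{Model and Problem Statement}
There is a set $\mathcal N$ of $N$ agents, with hidden symmetric weights $w(a,b)\ge 0$. We set $w(a,a)=0$ and assume that $w(a,b)\le w(a,c)+w(c,b)$ for all $a,b,c$. Every agent strictly ranks the others, and $w(a,b)\ge w(a,c)$ whenever $a$ ranks $b$ above $c$. We write $w(F)$ for the total weight of an edge set $F$, and $\OPT$ for the largest weight of a matching. An algorithm is \emph{ordinal} if the rankings are its only input. It is an \emph{$\alpha$-approximation} if its output $M$ satisfies $\E[w(M)]\ge \OPT/\alpha$ for all weights consistent with the rankings.

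\subsubsection*{Challenges and Techniques}
The hard step in~\cite{AS} is to show that greedy already has half the optimum weight when a third of the agents are still unmatched. The usual analysis of greedy pays for an optimal edge with a greedy edge that touches it, and this fails for edges between two unmatched agents. The original proof sorts the optimal edges into two types, charges the first type to slots on the greedy edges, moves these charges to the heaviest greedy edges, and places the second type in two further phases.

We instead put a number on each agent, with no reference to the optimal matching. Start with the usual assignment, in which a matched agent holds the weight of its greedy edge. If $\gamma$ is the smallest greedy weight, then \emph{every matched agent can spare $\gamma/2$, and every unmatched agent needs only $\gamma$}. The total is unchanged exactly when there are two matched agents for each unmatched one, which is where the algorithm stops.

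\subsection*{Our Contributions}
Our main contribution is this cover (Lemma~\ref{lem:greedy}), which replaces the whole charging argument. We also treat the two random branches of the algorithm together, by comparing the output edge by edge with a star. The proof of the theorem becomes
\[
\E[w(M)]\;\ge\;\tfrac34\,w(\text{greedy})+\tfrac14\,\E[w(\text{star})]
\;\ge\;\tfrac34\cdot\tfrac12\,\OPT+\tfrac14\,\OPT=\tfrac58\,\OPT .
\]
It is contained in Sections~\ref{sec:framework} and~\ref{sec:main} and relies on no outside result.

The algorithm of~\cite{AS} is stated for $N$ divisible by $6$. For other $N$, that paper sketches a variant with an error term that vanishes as $N$ grows. Appendix~\ref{app:all} gives a variant with no error term.

\subsection*{Related Work}
The algorithm and the theorem are due to Anshelevich and Sekar~\cite{AS}, and theirs is the only earlier proof that we know. The bound of one half for truncated greedy is a case of their Lemma~2.2, which also treats optimal matchings of smaller size. The fact that an undominated edge has at least half the weight of any available edge is their Lemma~2.1; we reprove it in one line where we need it. Greedy matching by locally heaviest edges goes back to Preis~\cite{Preis}.

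Bounding an optimum by a feasible dual solution is the standard method of dual fitting~\cite{Vazirani}, and our cover modifies the folklore one for the full greedy matching. That a star outweighs every matching in a metric is also classical; see Fekete and Meijer~\cite{FM}. Lemma~2.6 of~\cite{AS} is an averaged form of this inequality.

\medskip\noindent\textbf{Distortion in Matching.}
Later work has mostly varied the model. Anshelevich and Sekar~\cite{AStruthful} give a truthful $1.7638$-approximation, using a simpler mixture of greedy and random with a longer analysis. Anshelevich and Zhu~\cite{AZ} adapt the framework of~\cite{AS} to bipartite graphs, where they obtain the factor $1.8$ from two-sided rankings. Abramowitz and Anshelevich~\cite{AA} analyze ordinal greedy algorithms without the metric assumption. The survey~\cite{survey} places these results within the study of distortion in social choice.

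\section{Framework: Two Covers}\label{sec:framework}

\begin{definition}[Cover]
A \emph{cover} is a function $y:\mathcal N\to\mathbb R_{\ge0}$ such that $w(a,b)\le y(a)+y(b)$ for all distinct agents $a,b$.
\end{definition}

Adding these inequalities over the edges of an optimal matching gives
\begin{equation}\label{eq:cover}
\OPT\le\sum_{x\in\mathcal N}y(x)\qquad\text{for every cover }y.
\end{equation}

\subsection{First Ingredient: Greedy}
Call an agent \emph{available} if it has not yet been matched. An edge between available agents is \emph{undominated} if neither endpoint has a heavier edge to an available agent. The greedy procedure repeatedly matches the endpoints of an undominated edge.

As noted in~\cite{AS}, the rankings suffice to find such an edge. Let every available agent point to its favorite available agent, and take a cycle of pointers. The weights never decrease along the cycle, so they are all equal. Each edge of the cycle is therefore a heaviest available edge at both of its endpoints.

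\begin{lemma}\label{lem:greedy}
Let $M_0$ be the matching formed by $k\ge1$ greedy steps, and let $\gamma$ be the weight of its lightest edge. Then
\[
\OPT\le 2w(M_0)+(N-3k)\gamma .
\]
In particular, $w(M_0)\ge\OPT/2$ when $k=N/3$.
\end{lemma}

\begin{proof}
Let $T$ be the set of matched agents and $B$ the set of the others. For $x\in T$, let $g(x)$ be the weight of its edge in $M_0$. Define
\[
y(x)=\begin{cases} g(x)-\gamma/2 & \text{if } x\in T,\\ \gamma & \text{if } x\in B.\end{cases}
\]
All values are at least $\gamma/2$, and they sum to $2w(M_0)-k\gamma+(N-2k)\gamma$. By~\eqref{eq:cover}, it remains to check that $y$ covers each pair $a,b$.

If the pair meets $T$, name it so that $b$ was still available when $a$ was matched. Then
\[
w(a,b)\le g(a)=y(a)+\gamma/2\le y(a)+y(b).
\]
If $a,b\in B$, let $c$ be an endpoint of the lightest edge of $M_0$. Both $a$ and $b$ were available when that edge was chosen, so
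\[
w(a,b)\le w(a,c)+w(c,b)\le 2\gamma=y(a)+y(b).\qedhere
\]
\end{proof}

\subsection{Second Ingredient: Stars}
The \emph{star} $S_z$ consists of all the edges at the agent $z$.

\begin{lemma}\label{lem:star}
For every agent $z$, we have $w(S_z)\ge\OPT$.
\end{lemma}

\begin{proof}
By the triangle inequality, $y(x)=w(x,z)$ is a cover. Its values sum to $w(S_z)$.
\end{proof}

\section{The Ordinal Matching Algorithm}\label{sec:main}
Algorithm~\ref{alg:main} below is Algorithm~3 of~\cite{AS}. As in that paper, $N$ is divisible by $6$, and we put $n=N/3$.

\begin{algorithm}[htbp]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{The rankings of $N=3n$ agents, with $n$ even}
\Output{A perfect matching $M$}
Form $M_0$ by $n$ greedy steps. Let $T$ be the $2n$ matched agents and $B$ the other $n$\;
Toss a fair coin\;
\textbf{Heads:} return $M_0$ together with a uniformly random perfect matching of $B$\;
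\textbf{Tails:} delete a uniformly random half of the edges of $M_0$, and return the other half together with a uniformly random perfect matching between the $n$ freed agents and $B$\;
\caption{The greedy and random algorithm of Anshelevich and Sekar}
\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
For all rankings and all metric weights consistent with them, Algorithm~\ref{alg:main} returns a matching $M$ with $\E[w(M)]\ge\frac58\OPT$. That is, it is an ordinal $1.6$-approximation.
\end{theorem}

\begin{proof}
Fix $M_0$. We compare the output with $M_0$ and with the star $S_z$, where $z$ is uniformly random in $B$. The probabilities that an edge $e$ appears in $M$ and in $S_z$ are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|c}
\text{edge } e & \Pr[e\in M] & \Pr[e\in S_z]\\ \hline
\text{in } M_0 & \frac12+\frac12\cdot\frac12=\frac34 & 0\\
\text{between $T$ and $B$} & \frac12\cdot\frac12\cdot\frac1n=\frac14\cdot\frac1n & \frac1n\\
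\text{inside } B & \frac12\cdot\frac1{n-1}\ge\frac14\cdot\frac2n & \frac2n
\end{array}
\]
Indeed, an edge of $M_0$ is kept always on heads and half the time on tails. An edge between $T$ and $B$ needs tails, its endpoint in $T$ to be freed, and the right one of $n$ partners. An edge inside $B$ needs heads and the right one of $n-1$ partners. No other edge lies in $M_0$ or in $S_z$. Hence every edge satisfies
\[
\Pr[e\in M]\ge\tfrac34\,\mathbf 1[e\in M_0]+\tfrac14\Pr[e\in S_z].
\]
Multiply by $w(e)$, sum over all edges, and apply Lemmas~\ref{lem:greedy} and~\ref{lem:star}:
\[
\E[w(M)]\ge\tfrac34\,w(M_0)+\tfrac14\,\E[w(S_z)]\ge\tfrac38\,\OPT+\tfrac14\,\OPT=\tfrac58\,\OPT.\qedhere
\]
\end{proof}

\section{Conclusion}
The factor $1.6$ comes from two covers, one read off the greedy matching and one from a star. No analysis of Algorithm~\ref{alg:main} can do better. To see this, take a set $F$ of $n$ agents, and give weight $1$ to the edges that meet $F$ and weight $0$ to the rest. Split $F$ into pairs who rank each other first. Greedy takes these pairs, so heads yields $n/2$ and tails yields $n/4+n/2$ in expectation. The average is $5n/8$, while $\OPT=n$. A smaller factor therefore requires a different algorithm. The lower bound in~\cite{AS} for all randomized ordinal algorithms is $1.25$, and we leave this gap open.

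\appendix
\section{Any Number of Agents: An Extension}\label{app:all}
Theorem~\ref{thm:main} does not depend on this appendix. Here we remove the divisibility assumption by randomizing the step at which greedy stops.

For $N\in\{2,3\}$, one undominated edge is optimal, since it meets every other edge. So let $m=\lfloor N/2\rfloor\ge2$, and for $i=0,1,2$ put
\[
h_i=\lfloor (m+i)/3\rfloor,\qquad k_i=m-h_i .
\]
Then $\sum_i h_i=m$ and $\sum_i k_i=2m$. Also $h_i\le k_i$ and $k_i\in\{k_0-1,k_0\}$.

Run greedy for $k_0$ steps. Let $G_i$ consist of its first $k_i$ edges, and let $B_i$ be the set of agents not matched in $G_i$, so that $|B_i|\in\{2h_i,2h_i+1\}$. Define two random matchings:
\begin{itemize}
\item $P_i$ is $G_i$ together with a uniformly random matching of $h_i$ edges inside $B_i$.
\item $Q_i$ is obtained from $G_i$ by deleting $h_i$ uniformly random edges and matching the $2h_i$ freed agents into $B_i$ by a uniformly random injection.
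\end{itemize}
The algorithm returns $P_i$ with probability $2h_i/(4m)$ and $Q_i$ with probability $k_i/(4m)$. These six probabilities sum to $1$. When $6$ divides $N$, this is Algorithm~\ref{alg:main}.

\begin{claim}
For every $N\ge4$, the output $M$ satisfies $\E[w(M)]\ge\frac58\OPT$.
\end{claim}

\begin{proof}
Let $\gamma$ be the smallest weight among all $k_0$ greedy edges. Fix $i$, drop it from the notation, and let $T=\mathcal N\setminus B$. We show that
\begin{align}
\OPT&\le 2w(G)+(2m-3k)\gamma, \label{eq:g}\\
2h\,\E[w(P)]+k\,\E[w(Q)]&\ge m\,w(G)+h\,\OPT. \label{eq:s}
\end{align}

For~\eqref{eq:g}, define $y$ from $G$ and this $\gamma$ as in Lemma~\ref{lem:greedy}. Every edge of $G$ weighs at least $\gamma$. Since $k\ge k_0-1$, all of $B$ was available when the edge of weight $\gamma$ was chosen. The proof of that lemma thus shows that $y$ is a cover with total $2w(G)+(N-3k)\gamma$, which gives~\eqref{eq:g} for even $N$.

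For odd $N$ we must save a further $\gamma$. Take an optimal matching that misses exactly one agent $u$. If $u\in B$, then $y(u)=\gamma$ goes unused in~\eqref{eq:cover}. If $u\in T$, then $y(u)\ge\gamma/2$ goes unused. In that case, as $|B|$ is odd, some optimal edge joins $a\in T$ to $b\in B$, and $w(a,b)\le g(a)=y(a)+y(b)-\gamma/2$ saves the other half.

Inequality~\eqref{eq:s} is an equality if $h=0$. Otherwise let $n=|B|\le 2h+1$, and compute the coefficient of $w(e)$ on the left side. It is $2h+(k-h)=m$ for an edge of $G$, and $k\cdot\frac hk\cdot\frac1n=\frac hn$ for an edge between $T$ and $B$. For an edge inside $B$ it is $2h\cdot h/\binom n2\ge\frac{2h}n$. The left side is therefore at least $m\,w(G)+h\,\E[w(S_z)]$ for $z$ uniform in $B$, and Lemma~\ref{lem:star} gives~\eqref{eq:s}.

Now sum over $i$. In~\eqref{eq:g} the multiples of $\gamma$ cancel, leaving $\sum_i w(G_i)\ge\frac32\OPT$. Then~\eqref{eq:s} yields
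\[
4m\,\E[w(M)]\ge m\sum_i w(G_i)+m\,\OPT\ge\tfrac52\,m\,\OPT.\qedhere
\]
\end{proof}

\end{document}
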